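\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Weak diffusion controls large-scale scalar correlations beyond the collinear geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

A passive scalar pumped at the scale $l$ and stirred by a smooth random flow has power-law
correlations at distances $r\gg l$. Molecular diffusion, despite its small scale $r_d$, is
known to change them for collinear points in $2d$, and has been considered irrelevant for
generic points. We prove that it controls the generic case too. In $2d$ the correlation
function of order $2n$ decays with the exponent $2n+2$ instead of the diffusionless
$4n-2$. In a short-correlated flow the change occurs at $r\sim l(l/r_d)^{1/(n-2)}$, which
approaches $l$ as $n$ grows. We also find the $3d$ exponents. For a short-correlated flow
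they are $n+2$, $2n-1+2\sqrt3$ and $3n-3+4\sqrt3$ for collinear, coplanar and generic
points.

\end{abstract}

\maketitle

Mixing by a spatially smooth random flow is one of the few problems of turbulence theory
that can be treated without closures. The subject goes back to Batchelor \cite{Bat} and
Kraichnan \cite{Kra}. Its modern form, in which scalar correlations are expressed through
the statistics of Lagrangian stretching, was developed in \cite{SS,CFK,BF} and is reviewed
in \cite{FGV}. It describes turbulence below the viscous scale, as well as chaotic laminar
flows.

Most of this literature concerns distances below the pumping scale $l$. The opposite range
was studied by Balkovsky, Falkovich, Lebedev and Lysiansky \cite{BFLL}, for a
short-correlated flow without diffusion. Write
$K^{(2n)}=\langle\theta_1\cdots\theta_{2n}\rangle\propto r^{-\Delta_{2n}}$ for points
separated by $r\gg l$. They found $\Delta_{2n}=d$ for collinear points in $d$ dimensions,
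$\Delta_{2n}=4n-2$ for generic points in $2d$, and $\Delta_4=3+2\sqrt3$ for generic points
in $3d$. Chertkov, Kolokolov and Lebedev \cite{CKL} then discovered that diffusion turns
the $2d$ collinear law into $K^{(2n)}\propto r^{-n-1}r_d^{1-n}$ at $r\gg l^2/r_d$, where
$r_d$ is the diffusive scale. They left the $3d$ law open, expecting it to depend on the
sign of the second Lyapunov exponent. They also stated that the diffusionless results
remain valid off the collinear geometry. Related studies treat decaying scalars
\cite{Ver}, shear flows \cite{ILV} and rough flows \cite{FF,CS}, but we know of none that
revisits these two points.

In this work we derive the $3d$ law and show that the statement about off-collinear points
fails for $n\ge3$. The $2d$ mechanism is simple, although the proofs below do not rely on
the following sketch. Let the flow draw a blob of size $l$ into a strip of length
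$r^2/r_d$, whose width diffusion holds at $r_d$. Let the flow then reverse, shortening and
widening the strip by the factor $r/r_d$. The axis of compression has to match the strip
within the angle $(r_d/r)^2$, and this is the probability of the event. The outcome is a
disc of size $r$, diluted by the factor $(l/r)^2$, which covers all the points however
they are arranged. It contributes $(r_d/r)^2(l/r)^{2n}$ to $K^{(2n)}$. Without diffusion
each pair of points needs its own strip, and each new strip needs another reversal. For
$n\ge3$ the single disc wins.

For Gaussian pumping, $K^{(2n)}$ is a sum over pairings of positive terms
${\cal C}(\bm x_1,\dots,\bm x_n)$, where the $\bm x_i$ are the separations within the
pairs. Let $n\ge2$ and $\bm x_i=r\bm a_i$. Suppose that the fixed vectors $\bm a_i$ span a
$k$-dimensional space and that any $k$ of them are independent. Thus $k=1$ for collinear
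points, $k=2$ for generic points in a plane, and $k=3$ for six or more generic points in
space. Our first result is that, at fixed $r_d>0$ and $r\to\infty$,
${\cal C}=r^{-\Delta_{2n}+o(1)}$ with $\Delta_{2n}$ given by
\begin{equation}
\begin{array}{c|cc}
 & \ d=2\ & d=3\\ \hline
k=1 & n+1 & n+2+\gamma\\
k=2 & 2n+2 & 2n-1+2\beta_-\\
k=3 & & 3n-3+\beta_++3\beta_-
\end{array}
\label{main}
\end{equation}
It holds for the isotropic flows specified below, including flows with a finite
correlation time. The numbers $\gamma$ and $\beta_\pm$ depend only on the flow and are
defined in Eq.~(\ref{bg}). We have $\gamma=0$ if the second Lyapunov exponent is
nonpositive, and $\gamma>0$ otherwise. The two entries with $\beta_\pm$ are proved under
the condition $\beta_-\le\beta_+$, which every time-reversible flow satisfies. For the
short-correlated flow $\gamma=0$ and $\beta_\pm=\sqrt3$. The first $2d$ entry is the
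exponent of \cite{CKL}, and the $3d$ entry with $k=n=2$ agrees with $\Delta_4$ of
\cite{BFLL}.

Our second result locates the crossover. For the short-correlated flow and $d=k=2$,
measure $r$ in units of $l$ and put $\epsilon=r_d/l$. Then, for all $r\ge r_0$ and
$0<\epsilon\le1$,
\begin{equation}
c\left[\frac1{r^{4n-2}}+\frac{\epsilon^2}{r^{2n+2}}\right]\le{\cal C}\le
C\left[\frac1{r^{4n-2}}+\frac{\epsilon^2\ln^nr}{r^{2n+2}}\right],
\label{cross}
\end{equation}
where the positive constants $c,C,r_0$ depend only on the $\bm a_i$. For $n\ge3$ the
diffusive term dominates beyond the distance $l(l/r_d)^{1/(n-2)}$. If $n\ge4$, this
distance is far below the scale $l^2/r_d$ of \cite{CKL}.

We turn to the precise setting. The scalar obeys
\begin{equation}
\partial_t\theta+\bm u\cdot\nabla\theta=\phi+\kappa\nabla^2\theta,\qquad
\bm u=\hat\sigma(t)\bm r,
\end{equation}
with $\tr\hat\sigma=0$. The pumping $\phi$ is Gaussian, white in time and independent of
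$\hat\sigma$. In units $l=1$ its spatial covariance is $G_I(\bm x)$, where $G_M$ denotes
the centered Gaussian density with covariance matrix $M$. Let $U_t$ be the matrix that
carries separations from time $-t$ to time $0$, and put $P_t=U_tU_t^\top$ and
$\epsilon^2=4\kappa$. Given the velocity, $\theta$ is Gaussian with covariance $F$, and
\cite{CFK,BF,CKL}
\begin{gather}
{\cal C}=\langle F(\bm x_1)\cdots F(\bm x_n)\rangle,\quad
F(\bm x)=\int_0^\infty\!G_{M_t}(\bm x)\,dt,\nonumber\\
M_t=P_t+N_t,\qquad N_t=\epsilon^2\int_0^tP_s\,ds .
\label{rep}
\end{gather}

We assume that the pieces $(U_j^{-1}U_t)_{j\le t\le j+1}$, $j=0,1,\dots$, are independent
and identically distributed, with a law invariant under conjugation by rotations. We also
assume that $\sup_{t\le1}\|U_t\|$ has all moments and that $U_1$ is not almost surely a
rotation. This covers the short-correlated flow and renewing flows with bounded strain,
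observed at a renewal time.

Write a unimodular matrix as $g=TO$, where $O$ is a rotation and $T$ is upper triangular
with diagonal $e^{\rho_i(g)}$. By isotropy, $\bm\rho(U_j)$ is a random walk with
independent steps. Put $\bm\omega=(\frac12,-\frac12)$ and $H(g)=\|g\|$ in $2d$, and
$\bm\omega=(1,0,-1)$ and $H(g)=\|g\|\,\|{\wedge^2}g\|$ in $3d$. Here $\|{\wedge^2}g\|$ is
the largest stretching of an area. We use the following theorems of Harish-Chandra
(\cite{Hel}, Ch.~IV, and \cite{Kna}, Ch.~VII). The rotation average
$\varphi_{\bm q}(g)=\int e^{(\bm q+\bm\omega)\cdot\bm\rho(Og)}dO$ depends only on the
singular values of $g$, is symmetric in the components of $\bm q$, and satisfies
$\varphi_{\bm q}(g^{-1})=\varphi_{-\bm q}(g)$. In particular
$\varphi_{\bm\omega}=\varphi_{-\bm\omega}=1$. The function $\Xi=\varphi_0$ obeys
\begin{gather}
\int\Xi(gOg')\,dO=\Xi(g)\,\Xi(g'),\nonumber\\
1\le H(g)\,\Xi(g)\le C(1+\ln\|g\|)^C .
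\label{HC}
\end{gather}

The flow enters through
$\psi(\bm q)=\ln\langle e^{(\bm q+\bm\omega)\cdot\bm\rho(U_1)}\rangle
=\ln\langle\varphi_{\bm q}(U_1)\rangle$. This function is convex, symmetric, and
unchanged when a constant is added to all $q_i$. It vanishes at $\pm\bm\omega$, and
$\nabla\psi(\bm\omega)$ is the Lyapunov spectrum $(\lambda_1,\dots,\lambda_d)$. Also
$\psi(0)<0$, because the Schwarz inequality gives $\Xi^2\le\varphi_{\bm\omega}=1$, with
equality only for rotations. In $3d$ we define $\beta_\pm>0$ and $\gamma$ by
\begin{gather}
\psi(\pm\beta_\pm,0,0)=0,\label{bg}\\
\gamma=\max\{c:\ \psi(1+c,-u,-1)\le0\text{ for some }u\in[0,1]\}.\nonumber
\end{gather}
Convexity between two permutations of $\bm\omega$ gives $\beta_\pm\ge3/2$. Convexity at
$\bm\omega$ gives $\psi(1+c,-u,-1)\ge c\lambda_1-u\lambda_2$, with equality to first
order, so $\gamma>0$ exactly when $\lambda_2>0$. If $U_1$ and $U_1^{-1}$ have the same
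statistics of singular values (time reversibility), then $\psi$ is even and
$\beta_+=\beta_-$. For the short-correlated flow $\bm\rho$ is a Brownian motion with drift
\cite{GK}. We then fix the time unit so that
$\psi=(|\bm q|^2-|\bm\omega|^2)/2$ for $\sum q_i=0$, which yields $\beta_\pm=\sqrt3$.

Let $\bm q_*=(1+\gamma,-u,-1)$ realize the maximum in Eq.~(\ref{bg}), and put
$\bm v=\nabla\psi(\bm q_*)$. Then $\psi(\bm q_*)=0$, so $\bm v\ne0$. The gradient of a
symmetric convex function is ordered like its argument, hence $v_1\ge v_2\ge v_3$ and
$v_1>0$. Maximality gives $v_2\ge0$ if $u>0$, and $v_2\le0$ if $u<1$. At $u=1$ we would
have $v_2=v_3<0$, which is thus excluded. Therefore
\begin{equation}
v_2\le0,\qquad uv_2=0.
\label{kkt}
\end{equation}

We now prove Eq.~(\ref{main}). Its entries have the form
$\Delta_{2n}=kn+k(d-k)+\zeta$, where $\zeta=0,\,2$ in $2d$ and
$\zeta=\gamma,\ 2\beta_--3,\ \beta_++3\beta_--3$ in $3d$. Fix a small $\eta>0$, to be sent
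to zero at the end. We write $X\lesssim Y$ for $X\le C_\eta r^{C\eta}Y$, with $C$
independent of $\eta$, so that powers of $\ln r$ can be ignored.

Let ${\cal G}$ be the event that $\|(U_j^{-1}U_t)^{\pm1}\|\le r^\eta$ for all
$j\le\ln^2r$ and $t\in[j,j+1]$. The probability of its complement is negligible, meaning
smaller than any power of $r$. Times $t>\ln^2r$ are negligible too. Indeed, $\det M_t\ge1$
and $M_t\ge P_t+N_1$ for $t\ge1$, so $G_{M_t}\le\min(1,Z/\|U_j\|)$ for $t\in[j,j+1]$,
where all moments of $Z$ are bounded uniformly in $j\ge1$. Since
$\langle\|U_j\|^{-3}\rangle\le\langle\Xi(U_j)\rangle=e^{j\psi(0)}$, every moment of
$G_{M_t}$ decays exponentially in $t$. This also bounds all moments of $F$.

Put $S_j=P_0+\dots+P_j$, and let $E(M)$ be the ellipsoid $\bm x^\top M^{-1}\bm x\le1$. The
ellipsoids $E_j=E(S_j)$ are nested. Denote their semi-axes by
$\ell_1\ge\dots\ge\ell_d\ge1$, and put $V_j=\ell_1\cdots\ell_d$. On ${\cal G}$ we have
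$cr^{-2\eta}S_j\le M_t\le Cr^{2\eta}S_j$ for $t\in[j,j+1]$. Up to negligible terms,
therefore,
\begin{equation}
\max_j\frac{1(r^{\eta}\bm x\in E_j)}{V_j}\lesssim F(\bm x)\lesssim
\max_j\frac{1(r^{-2\eta}\bm x\in E_j)}{V_j},
\label{hull}
\end{equation}
where $j\le\ln^2r$.

We need one geometric estimate. If $D_1\subset\dots\subset D_k$ are centered ellipsoids,
$B_s$ is the ball of radius $s$, and $O$ is a random rotation, then
\begin{equation}
\Prob(sO\bm a_i\in D_i,\ i\le k)\le C\prod_{i\le k}s^{-d}\,\mathrm{vol}(D_i\cap B_s).
\label{rot}
\end{equation}
To see this, orthonormalize $\bm a_1,\dots,\bm a_k$ into $\bm b_1,\dots,\bm b_k$. By
nesting and convexity the event implies $sO\bm b_i\in CD_i$. Given the previous vectors,
$O\bm b_i$ is uniform on the sphere orthogonal to them. Suppose that a fraction $\pi_i$ of
this sphere is admissible. The cone over this fraction and the previous vectors, scaled by
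$s$, then span a set of volume $c\pi_is^d$ inside $C(D_i\cap B_s)$. This gives
Eq.~(\ref{rot}).

For the upper bound put $s=r^{1-2\eta}$ and insert Eq.~(\ref{hull}) into ${\cal C}$. It
suffices to treat fixed times, labeled so that $j_1\le\dots\le j_n$. Let the $\ell_i$
refer to $j=j_k$. The ellipsoid $E_j$ contains $k$ independent vectors $s\bm a_i$, so
$\ell_k\ge cs$. Each of the last $n-k$ factors is at most $1/V_j\le Cs^{-k}$. Average the
first $k$ factors over rotations using Eq.~(\ref{rot}), and note that
$\mathrm{vol}(E_j\cap B_s)\le Cs^k\ell_{k+1}\cdots\ell_d$. The result is
\begin{equation}
{\cal C}\lesssim s^{-kn-k(d-k)}\max_j\langle W;\ \ell_k\ge cs,\ {\cal G}\rangle,
\label{red}
\end{equation}
where the semicolon restricts the average to an event and $W=s^k/(\ell_1\cdots\ell_k)$.
For $k=1$ we may take $W=s/(\ell_1\ell_2)$, since there is at least one later factor. We
must show that the average in Eq.~(\ref{red}) is $\lesssim s^{-\zeta}$. For $d=2$, $k=1$
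this is obvious.

In $3d$ we have $e^{\rho_3}=|g^\top\bm e_3|$ and
$e^{\rho_2+\rho_3}=|g^\top\bm e_2\wedge g^\top\bm e_3|$. These never exceed $\|g\|$ and
$\|{\wedge^2}g\|$, and are comparable to them for a fixed fraction of the orientations.
For $\mu,\nu\ge0$ isotropy thus gives
\begin{align}
\langle\|U_m\|^\mu\|{\wedge^2}U_m\|^{-\nu}\rangle&\le Ce^{m\psi(-1,-\nu,\mu-\nu+1)},
\nonumber\\
\langle\|{\wedge^2}U_m\|^\mu\|U_m\|^{-\nu}\rangle&\le Ce^{m\psi(-1,\mu,\mu-\nu+1)}.
\label{mom}
\end{align}
For $k=1$ choose $m\le j$ with $\|U_m\|\gtrsim\ell_1$. Since
$\ell_2\ge\max(1,\|{\wedge^2}U_m\|/\|U_m\|)$, on the event $\ell_1\ge cs$ we have
\[
W\lesssim s^{-\gamma}\,\|U_m\|^{\gamma+u}\|{\wedge^2}U_m\|^{-u}.
\]
Summing over $m$ and using Eq.~(\ref{mom}) with $\psi(\bm q_*)=0$, we obtain the bound
$s^{-\gamma}$.

Now let $k\ge2$. Call a function $h(g)$ admissible if it is $\|g\|$ in $2d$, or
$\|g\|^{\beta_+}$ or $\|{\wedge^2}g\|^{\beta_-}$ in $3d$. Equation (\ref{mom}) with
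$\nu=1$ and $\mu=\beta_\pm-1$ shows that $\langle h(U_m)/H(U_m)\rangle\le C$, and in $2d$
this is trivial. Take times $0=m_0\le m_1\le\dots\le m_k\le j$ and the independent
increments $g_i=U_{m_{i-1}}^{-1}U_{m_i}$. For admissible $h_i$,
\begin{equation}
\left\langle\frac{h_1(g_1)\cdots h_k(g_k)}{H(g_1\cdots g_k)};\ {\cal G}\right\rangle
\lesssim1 .
\label{key}
\end{equation}
Indeed, replace $1/H$ by $\Xi$, and ${\cal G}$ by the weaker conditions
$\ln\|g_i\|\le\ln^3r$. Conjugating the $g_i$ by independent rotations factorizes the
average, by Eq.~(\ref{HC}). Each factor is then $\lesssim\langle h_i/H\rangle\le C$.

The times $m_i$ are chosen as follows. By the Cauchy--Binet formula, the matrix
$[U_0|\cdots|U_j]$ has columns $\bm c_1,\dots,\bm c_k$, taken from
$U_{m_1},\dots,U_{m_k}$, with
$|\bm c_1\wedge\dots\wedge\bm c_k|\gtrsim\ell_1\cdots\ell_k$. Any $k-1$ columns span a
volume at most $\ell_1\cdots\ell_{k-1}$, so $\|g_1\|\ge|\bm c_1|\gtrsim\ell_k$.
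Expressing the columns through the unimodular $g_i$, we find
\begin{align*}
d=k=2:&\quad \ell_1\ell_2\lesssim\|g_2\|,\\
d=3,\ k=2:&\quad \ell_1\ell_2\lesssim\|{\wedge^2}g_1\|\,\|g_2\|,\\
d=k=3:&\quad \ell_1\ell_2\ell_3\lesssim\|{\wedge^2}g_2\|\,\|g_3\|.
\end{align*}
Moreover $P_{m_k}\le S_j$, so $H(U_{m_k})$ is at most $\ell_1$ in $2d$ and
$\ell_1^2\ell_2$ in $3d$. Sum Eq.~(\ref{key}) over the $m_i$ and use
$\beta_-\le\beta_+$. This gives $\langle\Theta;{\cal G}\rangle\lesssim1$, where in the
three cases
\[
\Theta=\ell_2^2,\qquad\frac{(\ell_1\ell_2)^{\beta_-}}{\ell_1^2\ell_2},\qquad
\frac{\ell_3^{\beta_+}(\ell_1\ell_2\ell_3)^{\beta_-}}{\ell_1^2\ell_2}.
\]
Since $\beta_->1$, the ratio $W/\Theta$ decreases with every $\ell_i$. On the event
$\ell_k\ge cs$ it is therefore at most $Cs^{-\zeta}$. This completes the upper bound.

For the lower bound we steer the walk $\bm\rho(U_j)/\ln R$ along a polygon $\bm z$ that
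starts at the origin. Here $R=r^{1+C'\eta}$ with a large constant $C'$. On each leg we
reweight the steps by $e^{(\bm q+\bm\omega)\cdot\Delta\bm\rho}$, where $\psi(\bm q)=0$, so
that the mean step is $\nabla\psi(\bm q)$. The tilts and the endpoints of the legs are
\[
\begin{array}{c|cc}
(d,k)&\bm q&\text{endpoint}\\ \hline
(2,1)&\bm\omega&(1,-1)\\
(2,2)&-\bm\omega,\text{ then }\bm\omega&(-1,1),\text{ then }(1,-1)\\
(3,1)&\bm q_*&\bm v/v_1\\
(3,2)&-\beta_-\bm e_3&(1,1,-2)\\
(3,3)&\beta_+\bm e_3,&(-\frac12,-\frac12,1),\\
&\text{then }-\beta_-\bm e_3&\text{then }(1,1,-2)
\end{array}
\]
The mean steps point along the legs, by the symmetry of $\psi$ and because
$\bm q\cdot\nabla\psi(\bm q)\ge-\psi(0)>0$. The polygon is completed at a time
$j=O(\ln r)$. Let ${\cal T}$ be the event that ${\cal G}$ holds and the walk stays within
$\eta\ln r$ of $\bm z\ln R$. By the law of large numbers, its probability under the tilted
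measure tends to one.

The event ${\cal T}$ fixes the shape of $E_j$. The triangular factor $T_m$ of $U_m$ is a
product of triangular steps of norm at most $r^\eta$. Its entry $(i,i')$ is a sum over
nondecreasing chains of indices. A chain with a single jump, at step $m'\le m$,
contributes
\[
\lesssim\exp[\rho_i(m')-\rho_{i'}(m')+\rho_{i'}(m)].
\]
On each polygon the running maximum of $z_i-z_{i'}$, $i<i'$, equals its positive part. Such
a chain therefore contributes $\lesssim R^{\max(z_i,z_{i'})}$, with $\bm z$ taken at time
$m$. Applying this twice bounds the chain $1\to2\to3$ by $R^{\max(z_1,z_2,z_3)}$. Thus
$(S_j)_{ii}\lesssim R^2$ for $i\le k$, and $(S_j)_{ii}\lesssim1$ for $i>k$, where we used
Eq.~(\ref{kkt}).

On the other hand, take the $i$th column of $T_m$ at the time when $\rho_i$ is largest.
These columns form a triangular matrix, so the Cauchy--Binet formula gives
$V_j\ge\prod_i\max_me^{\rho_i(m)}\gtrsim R^k$. For large $C'$ we conclude that ${\cal T}$
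is contained in the rotation-invariant event
\[
{\cal B}={\cal G}\cap\{r^{1+2\eta}\le\ell_k\le\ell_1\lesssim r,\ \
\ell_i\lesssim1\text{ for }i>k\}.
\]
Since $\varphi_{\bm\omega}=1$, averaging over rotations gives
\begin{equation}
\Prob({\cal B})=\langle e^{2\bm\omega\cdot\bm\rho(U_j)};{\cal B}\rangle
\ge\langle e^{2\bm\omega\cdot\bm\rho(U_j)};{\cal T}\rangle\gtrsim r^{-\zeta}.
\label{low}
\end{equation}
In the last step we removed the tilt and used
$\sum_{\rm legs}(\bm q-\bm\omega)\cdot\Delta\bm z=\zeta$, which follows from the table and
Eq.~(\ref{kkt}). Given ${\cal B}$, the span of the $k$ long axes lies within the angle
$r^{-1-2\eta}$ of the span of the $\bm a_i$ with probability $\gtrsim r^{-k(d-k)}$. In that
case all $r^\eta\bm x_i$ belong to $E_j$, and every $F(\bm x_i)\gtrsim r^{-k}$ by
Eq.~(\ref{hull}). Equation (\ref{main}) is proved.

In $2d$ the same argument covers all the remaining configurations of nonzero $\bm a_i$. If
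the largest group of parallel $\bm a_i$ has $m<n$ members, then
\begin{equation}
\Delta_{2n}=2n+3-m.
\label{mult}
\end{equation}
For the upper bound, apply Eq.~(\ref{rot}) to the first vector and to the first one not
parallel to it. At most $m-1$ factors come between these two, each bounded by $C/s$, and
the later factors are bounded by $C/s^2$. For the lower bound, consider the turning time
$j'$ of the polygon $(2,2)$. The chain estimate gives $\|T_i^{-1}T_{i'}\|\lesssim R$ for
$i\le i'\le j'$. Hence $V_{j'}\lesssim R$ by the Cauchy--Binet formula, while
$\ell_1\gtrsim R$ at that time. Add these two conditions to ${\cal B}$. With probability
$\gtrsim1/r$ the strip $E_{j'}$ covers the $m$ parallel vectors, which then have
$F\gtrsim1/r$. The other vectors have $F\gtrsim r^{-2}$, and Eq.~(\ref{mult}) follows.

We now prove Eq.~(\ref{cross}), keeping all constants independent of $\epsilon$. In the
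short-correlated $2d$ flow, $P_t$ is a Brownian motion on the hyperbolic plane
\cite{BGK}. For a unit vector $\bm e$, both $\bm e^\top P_t\bm e$ and $|U_t^{-1}\bm e|^2$
are processes of the form $\exp(\sqrt2B_t+t)$, with $B_t$ a standard Brownian motion.
Also, $G_{M_t}(\bm x)$ is the average of $G_I(\bm X_t)$ over the molecular noise, where
$\bm X_t$ is the backward separation of two diffusing particles started at $\bm x$. The
processes $y=p_t\equiv\tr P_t$ and $y=|\bm X_t|^2+\epsilon^2$ have the generator
$\partial_y(y^2-y_0^2)\partial_y$, with $y_0=2$ and $y_0=\epsilon^2$ respectively.
Integrating the radial equation for the pair correlation function gives
\begin{equation}
\langle F(\bm x)\rangle=\int_{|\bm x|^2}^\infty
\frac{(1-e^{-w/2})\,dw}{\pi w(w+2\epsilon^2)}\le\frac1{\pi|\bm x|^2}.
\label{pair}
\end{equation}

The generator applied to $y^{-1/2}$ is at most $-y^{-1/2}/4$. Hence, for any $b>0$,
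\[
\left(1+\frac b{\sqrt{y_t}}\right)
\exp\left[\frac18\int_0^t\min\Big(1,\frac b{\sqrt{y_s}}\Big)ds\right]
\]
is a supermartingale. For a stopping time $\tau$ define
\[
Z_\tau=\int_\tau^\infty\!\min\Big(1,\frac r{\sqrt{p_t}}\Big)dt,\qquad
Y_\tau=\int_\tau^\infty\!G_{M_t}(0)\,dt,
\]
and let $\langle\cdot\rangle_\tau$ be the average given the flow up to $\tau$. Using
$G_I(\bm X)\le\min(1,y^{-1/2})$ and Jensen's inequality, we obtain
\begin{gather}
\langle e^{Z_\tau/8}\rangle_\tau\le1+r,\qquad
\langle e^{Y_\tau/8}\rangle_\tau\le1+1/\epsilon,\nonumber\\
\langle e^{F(\bm x)/8}\rangle\le1+1/|\bm x|.
\label{expm}
\end{gather}
Put $\Lambda=\ln(r/\epsilon)$. Splitting the average at the level $C\Lambda$ shows the
following. A product of $m\le n$ factors $Z_\tau$ or $Y_\tau$, restricted to an event of
conditional probability at most $\Pi$, has conditional mean at most $C\Pi\Lambda^m$,
provided that $\Pi\ge\epsilon^2/r^2$.

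For the upper bound, replace $G_{M_t}(\bm x)$ in ${\cal C}$ by
\[
f_t(\bm x)=(\det M_t)^{-1/2}\,1(\bm x\in E(M_t)),
\]
and call the result ${\cal C}^*(r)$. Retaining only the smallest of the $n$ Gaussian
exponentials gives
${\cal C}(r)\le C\int_0^\infty e^{-w/2}{\cal C}^*(r/\sqrt w)\,dw$. The function
${\cal C}^*$ is decreasing. It is at most $C(1+1/r)$ by Eq.~(\ref{expm}), because
$f_t\le CG_{M_t}$. It therefore suffices to bound ${\cal C}^*$ at large $r$. We say that
$\bm x$ is covered at time $t$ if $f_t(\bm x)>0$.

Suppose that $\bm x_i$ is covered at $t$ and that $\tr N_t\le\delta_0r^2$, with $\delta_0$
small. We claim that, for $i'\ne i$,
\begin{equation}
\Big\langle\int_t^\infty f_s(\bm x_{i'})\,ds\Big\rangle_t\le Cr^{-4}.
\label{step}
\end{equation}
Write $G_{M_s}(\bm x)=\int G_{N_t}(\bm\xi)\,G_{M_s-N_t}(\bm x-\bm\xi)\,d\bm\xi$. The
normalized integrand is a Gaussian with mean $N_tM_s^{-1}\bm x$ and covariance at most
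$N_t$. If $\bm x$ is covered at $s$, at least half of the integral thus comes from
$|\bm\xi|\le2\sqrt{\delta_0}\,r$. By the Markov property and Eq.~(\ref{pair}), the left
side of Eq.~(\ref{step}) is at most $C\sup|U_t^{-1}(\bm x_{i'}-\bm\xi)|^{-2}$ over such
$\bm\xi$. The vector $\bm w=P_tM_t^{-1}\bm x_i$ satisfies $|U_t^{-1}\bm w|\le1$ and
$|\bm w-\bm x_i|\le\sqrt{\delta_0}\,r$. Conservation of area then gives
\[
|U_t^{-1}(\bm x_{i'}-\bm\xi)|\ge|\bm w\wedge(\bm x_{i'}-\bm\xi)|\ge cr^2,
\]
which proves the claim. This is the area argument of \cite{BFLL}, with diffusion included.
By iteration, $j$ successive coverings of different vectors contribute at most
$Cr^{2-4j}$, provided that $\tr N\le\delta_0r^2$ at all but the last of them.

Let $2\alpha$ be the smallest angle between the lines of the $\bm a_i$. If a centered
ellipse contains two vectors of length at least $cr$ whose lines make an angle at least
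$\alpha$, its short semi-axis is at least $cr\sin(\alpha/2)$. Call a time thin if the
smaller eigenvalue of $M_t$ is below $c_1r^2$. For small $c_1$, covering two different
vectors at thin times $t<t'$ forces $\tr N_t\le\delta_0r^2$. Otherwise the long semi-axis
of $E(N_t)$, which lies in both ellipses, would make an angle at least $\alpha$ with one
of the two vectors. The part of ${\cal C}^*$ in which all $n$ times are thin is therefore
at most $Cr^{2-4n}$.

In the remaining part the first time $\tau_*$ that is not thin is finite. Let $\tau$ be the
time at which $\tr N=\delta r^2$, where $\delta=\min(\delta_0,c_1/8)$. We claim that
\begin{equation}
\langle1(\tau_*<\infty)\rangle_\tau\le C\epsilon^2/r^2 .
\label{thick}
\end{equation}
Let $Q_{\bm e}$ be the measure with density $1/(\bm e^\top P_t\bm e)$ on the history up to
$t$. This density averages to one over the directions $\bm e$. Under $Q_{\bm e}$ we have
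$\bm e^\top P_t\bm e=\exp(\sqrt2B_t-t)$. By Dufresne's identity \cite{Duf}, the integral
of this process over $t>0$ is the inverse of a standard exponential variable, so it
exceeds $a$ with probability at most $1/a$.

At $\tau_*$ the minor axis $\bm n$ of $P$ satisfies
$\bm n^\top N\bm n\ge c_1r^2-1\ge c_1r^2/2$, and hence $\tau_*>\tau$. As a weight on
directions, $1/(\bm e^\top P\bm e)$ is symmetric about $\bm n$ and has at least half of
its mass within $\pi/4$ of this axis. On one of the two sides the cross term in
$\bm e^\top N\bm e$ is nonnegative. Thus directions of total weight at least $1/4$ have
$\bm e^\top N_{\tau_*}\bm e\ge c_1r^2/4$, and so
$\bm e^\top(N_{\tau_*}-N_\tau)\bm e\ge c_1r^2/8$. The conditional $Q_{\bm e}$-probability
of such an increment is at most $8\epsilon^2\,\bm e^\top P_\tau\bm e/(c_1r^2)$. Dividing
by $\bm e^\top P_\tau\bm e$ and averaging over $\bm e$ gives Eq.~(\ref{thick}).

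Split each time integral in ${\cal C}^*$ into an early part, $t<\tau$, and a late part. At
most one $\bm x_i$ makes an angle smaller than $\alpha$ with the long axis of $N_\tau$;
call it exceptional. A late covering of any other vector forces both semi-axes of $E(M_t)$
to exceed $cr$. Since also $M_t\ge P_t$, the corresponding late factor is at most
$Cr^{-2}Z_\tau$. An exceptional late factor is at most $CY_\tau$. In addition, by
Eq.~(\ref{rot}), the rotation average of any one factor is at most $Cr^{-2}Z_0$.

Consider a term with $j$ early factors, restricted to $\tau_*<\infty$. If $j\ge1$ and no
late factor is exceptional, Eqs.~(\ref{expm})--(\ref{thick}) bound it by
\[
Cr^{2-4j}\,r^{-2(n-j)}\,\epsilon^2r^{-2}\Lambda^n=C\epsilon^2r^{-2n-2j}\Lambda^n .
\]
An exceptional late factor multiplies this bound by $r^2$, which is harmless for $j\ge2$.
If $j=0$, bound $n-1$ nonexceptional factors by $Cr^{-2}Z_0$ and average the remaining one
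over rotations. This gives
$Cr^{-2n}\langle Z_0^n;\tau_*<\infty\rangle\le C\epsilon^2r^{-2n-2}\Lambda^n$.

The last case is $j=1$ with an exceptional late factor. The early vector then makes an
angle at least $\alpha$ with the long axis of $N_\tau$. This implies the rotation-invariant
event ${\cal A}$ that $\sup_{t\le\tau}\bm e^\top M_t\bm e\ge cr^2$ for every $\bm e$. Doob's
inequality and Dufresne's identity give $Q_{\bm e}({\cal A})\le Cr^{-2}$, and averaging
over $\bm e$ gives $\Prob({\cal A})\le Cr^{-2}$. The term is at most
\[
C\epsilon^2r^{-2}\,r^{-2(n-2)}\Lambda^{n-1}\,r^{-2}\langle Z_0;{\cal A}\rangle
\le C\epsilon^2r^{-2n-2}\Lambda^n .
\]
If $\epsilon\ge r^{-2n}$, then $\Lambda\le C\ln r$. Otherwise
$\epsilon^2\Lambda^n\le C\epsilon$, and these terms are absorbed by $r^{2-4n}$. The upper
bound in Eq.~(\ref{cross}) follows.

For the lower bound we use two rotation-invariant events, defined for a large number $b$.
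In a \emph{stretch}, $p$ grows from $2$ to $b$ at some time $t_0$, with
$\int_0^{t_0}p\,dt\le b$, and then $P_{t_0}/2\le P_t\le2P_{t_0}$ for a unit time, which we
call the plateau. The mean of $\int_0^{t_0}p\,dt$ is $(b-2)/2$, so a stretch has
probability at least $c$.

In a \emph{return}, $p$ goes from $[b/2,2b]$ to $3$ before reaching $4b$, with
$\int p\,dt\le C_1b$. The function $h(p)=\ln[(p+2)/(p-2)]$ is harmonic, so $p$ reaches $3$
first with probability at least $c/b$. From a general $p$ this probability is at most
$h(p)/h(3)\le C/p$. The mean exit time is at most $\ln8$, because the drift of $\ln p$ is
at least one. Hence the mean of $\int p\,dt$, restricted to reaching $3$ first, is at most
$C$. For large $C_1$ a return thus has probability at least $c/b$. After a return we
restart in the frame of the current $U$, which distorts lengths by a bounded factor.

First perform a stretch and a return with $b=r^2/\epsilon^2$, which has probability at
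least $c\epsilon^2/r^2$. It leaves $N$ with $cr^2\le\tr N\le Cr^2$. Then perform a stretch
with $b=r^2$. With probability at least $c$ its axis makes an angle at least $\pi/4$ with
the long axis of $N$. On its plateau $cr^2I\le M_t\le Cr^2I$, so every
$F(\bm x_i)\ge cr^{-2}$. Hence ${\cal C}\ge c\epsilon^2r^{-2n-2}$.

Next perform $n$ stretches with $b=r^2$, separated by $n-1$ returns, and retain in
$F(\bm x_i)$ only the $i$th plateau. On it, $G_{M_t}$ is the convolution of two Gaussians.
The first comes from the earlier cycles and gives displacements below $Cr$ with
probability at least $1/2$. The second comes from the current stretch. Its long semi-axis
is comparable to $r$, and its orientation is uniform in the current frame. If $\ell_2$ is
its short semi-axis, then at any distance below $Cr$ it exceeds $c/(r\ell_2)$ for a
fraction $c\ell_2/r$ of the orientations. Given the past, each plateau thus contributes at
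least $cr^{-2}$ on average, and so does each return. Hence
${\cal C}\ge cr^{-2n}r^{-2(n-1)}$, which completes the proof of Eq.~(\ref{cross}).

Since ${\cal C}$ increases with the pumping covariance, Eqs.~(\ref{main}) and (\ref{mult})
extend to any covariance bounded between positive multiples of two Gaussians. These
equations give exponents only, and leave amplitudes and logarithmic corrections
undetermined. In $3d$ we have not treated configurations that violate the independence
condition on the $\bm a_i$. For flows with $\beta_->\beta_+$, the last two $3d$ entries of
Eq.~(\ref{main}) are proved only as upper bounds on $\Delta_{2n}$.

To summarize, the influence of weak diffusion on large-scale scalar correlations is not
confined to collinear points. (a) The exponent $\Delta_{2n}$ is linear in $n$, with a slope
equal to the dimension spanned by the pair separations. (b) In $2d$ the exponents are the
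same for all the flows considered. For generic points and $n\ge3$ diffusion enhances the
correlations, and in the short-correlated flow it makes them proportional to $\kappa$, up
to logarithms, beyond the distance $l(l/r_d)^{1/(n-2)}$. (c) In $3d$ the exponents depend
on the flow through the three numbers $\gamma$ and $\beta_\pm$. The collinear exponent
equals $n+2$ exactly when the second Lyapunov exponent is nonpositive.

\end{document}
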